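\documentclass[pre,onecolumn]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dir}{\mathcal{E}}

\begin{document}

\title{Probing tails of spin-glass energy distributions at polynomial cost:\\
rigorous bounds for importance sampling in the disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that importance sampling in the disorder, introduced in its
guiding-function form by K\"orner, Katzgraber, and Hartmann, is efficient
for Ising spin glasses with centered Gaussian couplings on arbitrary graphs.
The autocorrelation time of every bounded gauge-invariant observable is
controlled by the slope of the guiding function and the shape of the energy
histogram. We also remove the need for a fitted guiding function. For
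identically distributed couplings on a graph of maximum degree $d$, a
probability $e^{-D}$ in either tail of the ground-state energy distribution
is obtained to relative error $\epsilon$ from $O(dD^2\epsilon^{-2})$ ground
states, up to logarithms of $dD/\epsilon$. Simple sampling needs of the order
of $e^D\epsilon^{-2}$. For the Edwards-Anderson model in any dimension the
count does not depend on the system size $N$, and it holds for $D$ up to a
constant times $N$. For the low-energy tail of the Sherrington-Kirkpatrick
model at fixed $D$ it is at most $N^{11/15+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The tails of the ground-state energy distribution $P(E)$ of a spin glass lie
far beyond the reach of independent disorder samples. Building on
multicanonical ideas \cite{berg} and on Ref.~\cite{hartmann}, K\"orner,
Katzgraber, and Hartmann \cite{kkh} proposed to run a Markov chain on the
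couplings, weighted by the inverse of a fitted guiding function. For the
Sherrington-Kirkpatrick (SK) model \cite{sk} with $N\le128$ spins they
covered eighteen decades of probability. They found that a modified Gumbel
distribution with slope parameter $m\approx11$ describes the data up to small
systematic deviations. The method was then applied to directed polymers
\cite{monthus} and adapted to Griffiths singularities \cite{hukushima}.

The asymptotic theory has since advanced considerably. Parisi and Rizzo
\cite{pr} predicted a low-energy tail with exponent $6/5$ for the SK model.
Chen \textit{et al.}~\cite{cgklm} established the large-deviation principle
on this side, and Aronow and Lopatto \cite{al} proved the exponent. At
positive temperatures in the glass phase, a limiting law for the free energy
has been obtained \cite{openai}. These results concern mean-field models at
large $N$. They do not give the value of a tail probability for a given finite
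system, for which one still relies on simulation.

The efficiency of such simulations has, to our knowledge, only been judged
from measured autocorrelations. A flat energy histogram does not exclude
barriers in other directions of disorder space, and low energies occur on a
union of exponentially many half-spaces. General methods do not settle the
question. Estimators for unions of events \cite{owen} sum over the events.
Volume algorithms \cite{dfk,cv} require a convex set, and the bound of
Ref.~\cite{cv} is cubic in the dimension, which here is the number of
couplings. Samplers with a dimension-free cost per step \cite{gll,fyc,tilting}
come with convergence bounds that assume convexity or a functional inequality
for all observables.

In this paper we prove two results. Theorem~\ref{thm:mix} bounds the
autocorrelation time of the chain of Ref.~\cite{kkh}, with its single-bond or
single-site updates, for any guiding function of bounded logarithmic slope.
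It also covers an update that changes all couplings slightly, for which the
bound has no explicit dependence on the system size. Theorem~\ref{thm:anneal}
gives an algorithm that needs no preliminary fit, together with a guarantee
on its error that includes equilibration. For the Edwards-Anderson (EA) model
\cite{ea} the number of ground states it uses is polynomial in the number of
decades probed and independent of $N$.

Our starting point is that gauge symmetry allows one to fix the ground state,
after which the problem is convex. This idea is not ours. Aronow and Lopatto
apply the Brascamp-Lieb inequality to the SK model after pinning a spin
configuration, and they show that the free energy plus an independent
exponential variable has a log-concave density (Ref.~\cite{al},
Propositions~2.2 and 5.1; see also Ref.~\cite{openai}).
Lemma~\ref{lem:cone} is the zero-temperature form of their argument. Mixing
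modulo a symmetry group has also been studied in general terms
\cite{hu,quotient}. Our contribution is to turn this convexity into bounds for
the Markov chains used in the disorder, and into a cost that does not grow
with the number of couplings. Further tools are credited where they are used.

Section~\ref{sec:method} contains the algorithms and the proofs.
Section~\ref{sec:application} evaluates the bounds for the EA and SK models,
and Sec.~\ref{sec:conclusions} discusses their scope.

\section{Simulation of ground-state energy distributions}
\label{sec:method}

We consider $N$ Ising spins with the Hamiltonian
\begin{equation}
\mathcal{H}_{\mathcal J}(S)=\sum_b J_bS_b,\qquad S_b=\prod_{i\in b}S_i ,
\end{equation}
where $b$ runs over $n\ge2$ distinct nonempty sets of sites. The couplings are
$J_b=v_bx_b$ with $v_b>0$, and $x$ has the standard Gaussian distribution
$\gamma$ on $\mathbb{R}^n$. This includes the SK and EA models, chains with
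power-law interactions, $p$-spin models, and centered Gaussian random fields.
With $v^2=\sum_bv_b^2$ we write the ground-state energy as $E=-vu$, where
\begin{equation}
u(x)=\max_S\,a_S\cdot x,\qquad (a_S)_b=-v_bS_b/v .
\end{equation}
The $a_S$ are unit vectors, so $u$ is $1$-Lipschitz, and $u(tx)=tu(x)$ for
$t>0$. The functions $S_b$ are orthogonal and have mean zero over $S$, so
$u(x)>0$ for $x\ne0$. We denote the density of $u$ by $p$, so that
$P(E)=p(-E/v)/v$. The average of $f$ under a measure $\mu$ is written
$\mu(f)$. The cost of an algorithm is the number of exact evaluations of $E$.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] Marginals of log-concave functions are log-concave \cite{prekopa}.
\item[(F2)] If a probability measure $\mu$ has a log-concave density with
respect to $\gamma$, then $\Var_\mu f\le\mu(|\nabla f|^2)$ \cite{bl}.
\item[(F3)] Reweighting a measure by a function whose supremum is at most $c$
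times its infimum multiplies the constant in such an inequality by at most
$c$. This holds for each $f$ separately \cite{hs}.
\item[(F4)] If $\psi$ is $\theta$-Lipschitz, then
$\gamma(e^{z[\psi-\gamma(\psi)]})\le e^{z^2\theta^2/2}$ for all real $z$.
Hence a deviation from the mean by $y$ or more in a given direction has
probability at most $e^{-y^2/2\theta^2}$ \cite{blm}.
\item[(F5)] Under a product measure,
$\Var f\le\sum_B\E\Var(f\,|\,x_{B^c})$ whenever the blocks $B$ cover all
coordinates (the Efron-Stein inequality \cite{blm}).
\end{enumerate}

\subsection{Simple sampling and gauge symmetry}
\label{sec:gauge}

Simple sampling determines a probability $e^{-D}$ to relative error $\epsilon$
from about $e^D\epsilon^{-2}$ samples. To do better we use the group $\Gamma$
of gauge transformations $x_b\mapsto S_bx_b$. It preserves $\gamma$ and $u$,
and it permutes the distinct vectors $a_S$ simply transitively. We call $f$
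\emph{invariant} if $f(gx)=f(x)$ for all $g\in\Gamma$. Every function of the
ground-state energy is invariant.

For a weight $w\ge0$ with $0<\gamma(w(u))<\infty$, let $\pi$ be the
probability measure proportional to $w(u(x))\,\gamma(dx)$. We say that $\pi$
has \emph{Poincar\'e constant} $R$ if
\begin{equation}
\Var_\pi f\le R\,\pi(|\nabla f|^2)
\label{eq:poincare}
\end{equation}
for all smooth, bounded, \emph{invariant} $f$ with bounded gradient.

\begin{lemma}
\label{lem:cone}
(a) The density $p$ is smooth and positive on $(0,\infty)$ and vanishes at
$0$, and $p(t)e^{t^2/2}$ is log-concave. Both $\gamma(u\ge t)$ and
$\gamma(u\le t)$ are log-concave in $t$.
(b) If $w$ is log-concave, then $\pi$ has Poincar\'e constant $1$.
\end{lemma}

\begin{proof}
Fix one vector $a=a_S$, and let
$\mathcal K=\{x: a\cdot x\ge a_{S'}\cdot x\ \text{for all }S'\}$. This is a
convex cone on which $u=a\cdot x$. Its images under $\Gamma$ cover
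$\mathbb{R}^n$ and overlap only within hyperplanes. Therefore
$\gamma(f)=|\Gamma|\,\gamma(f1_{\mathcal K})$ for invariant $f$. Splitting $x$
into its components along and orthogonal to $a$ gives
\begin{equation}
p(t)\propto e^{-t^2/2}\int_{a^\perp}1_{\mathcal K}(ta+z)\,e^{-|z|^2/2}\,dz
= t^{n-1}e^{-t^2/2}\int_A e^{-t^2|z|^2/2}\,dz ,
\end{equation}
where $A=\{z\perp a: a+z\in\mathcal K\}$. The set $A$ has positive volume. It
is bounded because $u(a+z)=1$ on $A$. The second expression gives the
regularity of $p$. The first expression and (F1) give the log-concavity of
$p(t)e^{t^2/2}$, hence of $p$, and by (F1) again of its tail integrals.

For (b), both $f$ and $|\nabla f|^2$ are invariant. Both sides of
Eq.~(\ref{eq:poincare}) can thus be computed with the measure proportional to
$w(a\cdot x)1_{\mathcal K}(x)\gamma(dx)$, to which (F2) applies.
\end{proof}

The next estimate limits how steep a tail can be at a given depth.

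\begin{lemma}
\label{lem:slope}
Let $t>0$, and let $q$ be either $\gamma(u\ge t)$ or $\gamma(u\le t)$. If
$q\ge e^{-D}$, then
\begin{equation}
\frac{p(t)}{q}\le\frac{2\sqrt{nD}+2D}{t}.
\label{eq:slope}
\end{equation}
If the tail in question does not contain the mode of $p$, then also
$|p'(t)|/p(t)\le p(t)/q$ and $p(t)\ge q\max p$.
\end{lemma}

\begin{proof}
Call the event $\mathcal A_t$. By homogeneity
$\mathcal A_t=t\mathcal A_1$, so that
$q\propto t^n\int_{\mathcal A_1}e^{-t^2|y|^2/2}dy$. Differentiating in $t$
yields
\begin{equation}
t\,p(t)/q=\big|\,\gamma(|x|^2-n\mid\mathcal A_t)\,\big| .
\end{equation}
For $|z|<1/2$ we have
$\ln\gamma(e^{z(|x|^2-n)})=-nz-\frac n2\ln(1-2z)\le nz^2/(1-2|z|)$.
Jensen's inequality then gives
\begin{equation}
z\,\gamma(|x|^2-n\mid\mathcal A_t)\le D+\frac{nz^2}{1-2|z|}.
\end{equation}
The choices $z=\pm\sqrt D/(\sqrt n+2\sqrt D)$ prove Eq.~(\ref{eq:slope}).

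Bounding $\ln p$ by its tangent at $t$ and integrating over the tail gives
$q\le p(t)^2/|p'(t)|$. By Lemma~\ref{lem:cone}(a), the ratio $p/q$ does not
decrease as $t$ moves into the tail, and at the mode it is at least $\max p$.
\end{proof}

\subsection{Importance sampling with a guiding function}
\label{sec:guide}

We regard the guiding function $F>0$ as a function of $u$ and set $w=1/F$. We
assume that $\ln F$ is $s$-Lipschitz for some $s>0$. The range of the
simulation can be limited by holding $F$ constant outside an energy window.
One Monte Carlo step proposes $x'$ and accepts it with probability
$\min\{1,F(u(x))/F(u(x'))\}$. We consider two proposals.
\begin{enumerate}
\item \emph{Block update} \cite{kkh}. Choose one of $M$ blocks $B$ uniformly
at random and redraw its couplings from $\gamma$. The blocks must cover all
couplings. Examples are single bonds, or all bonds attached to one site.
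\item \emph{Autoregressive update}, also known as the preconditioned
Crank-Nicolson proposal \cite{cotter}. Set $x'=\rho x+\sqrt{1-\rho^2}\,G$,
where $G$ is an independent standard Gaussian vector. Here we put $M=1$.
\end{enumerate}
Either step costs one ground state and satisfies detailed balance with respect
to $\pi$. We denote its transition operator by $Q$.

Unless $\ln w$ is concave, Lemma~\ref{lem:cone}(b) does not apply directly.
For a flat histogram $\ln w$ is in fact convex inside the window. We first
show that $R$ is nevertheless controlled by the one-dimensional histogram. For
an integer $L\ge1$, let
\begin{equation}
F_L=\max\{p,\;e^{-L}\max p\}
\end{equation}
be the ideal guiding function. It makes the histogram flat on the window
$\{p\ge e^{-L}\max p\}$.

\begin{lemma}
\label{lem:hist}
(a) Divide $(0,\infty)$ into two or more consecutive bins $I_j$, on each of
which $\ln F$ varies by at most $1$, and let $W_j=\pi(u\in I_j)$. Suppose that
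$R_0\ge1$ and that all bounded sequences $z_j$ satisfy
\begin{equation}
\Var_W z\le R_0\sum_j\min(W_j,W_{j+1})\,(z_{j+1}-z_j)^2 .
\label{eq:hist}
\end{equation}
Then $\pi$ has Poincar\'e constant $30R_0$.
(b) If $\kappa^{-1}\le F/F_L\le\kappa$, then $\pi$ has Poincar\'e constant
$30\kappa^2L^2$.
\end{lemma}

The best $R_0$ is essentially the relaxation time of a nearest-neighbor
Metropolis walk on the histogram. The proof of (a) is a decomposition argument
in the manner of Madras and Randall \cite{mr}.

\begin{proof}
(a) Let $z_j$ and $\sigma_j^2$ be the mean and variance of $f$ under $\pi$
given $u\in I_j$. Let $\mathcal U_j$ be the event $u\in I_j\cup I_{j+1}$. The
indicator of an interval is log-concave, and $w$ varies by at most a factor
$e^2$ on $\mathcal U_j$. Lemma~\ref{lem:cone}(b) and (F3) therefore give
\begin{align}
e^2\pi(|\nabla f|^21_{\mathcal U_j})
&\ge\pi(\mathcal U_j)\Var_\pi(f\mid\mathcal U_j)\nonumber\\
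&=W_j\sigma_j^2+W_{j+1}\sigma_{j+1}^2
+\frac{W_jW_{j+1}}{W_j+W_{j+1}}(z_{j+1}-z_j)^2 .
\end{align}
The last coefficient is at least $\frac12\min(W_j,W_{j+1})$. We sum over $j$,
noting that each bin occurs at most twice, and use
$\Var_\pi f=\sum_jW_j\sigma_j^2+\Var_Wz$. This gives
Eq.~(\ref{eq:poincare}) with $R=4e^2R_0<30R_0$.

(b) By (F3) it suffices to treat $F=F_L$. Let $t_0^\pm$ be the mode of $p$,
and let $t_j^-<t_j^+$ solve $p(t)=e^{-j}\max p$. Take the bins
$I_0=[t_1^-,t_1^+)$, $I_j=[t_j^+,t_{j+1}^+)$ for $1\le j<L$, and
$I_L=[t_L^+,\infty)$, with the analogous bins $I_{-j}$ on the left.

Up to a common factor, $W_j$ is the width of $I_j$ for $|j|<L$, and
$W_L=\int_{t_L^+}^\infty p(t)\,dt/p(t_L^+)$. Since $\ln p$ is concave, the
differences $t_{j+1}^+-t_j^+$ do not increase with $j$. Moreover, beyond
$t_L^+$ the graph of $\ln p$ lies below the continuation of its last chord, so
that $W_L\le t_L^+-t_{L-1}^+$. Hence $W_0\ge W_1\ge\dots\ge W_L$. By the
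Cauchy-Schwarz inequality,
\begin{equation}
\sum_{j=1}^LW_j(z_j-z_0)^2
\le L\sum_{i=1}^L(z_i-z_{i-1})^2\sum_{j=i}^LW_j
\le L^2\sum_{i=1}^LW_i(z_i-z_{i-1})^2 .
\end{equation}
The same holds on the left, so Eq.~(\ref{eq:hist}) is satisfied with
$R_0=L^2$.
\end{proof}

We can now state the first main result. For block updates define
\begin{equation}
\theta=\frac sv\,\max_B\Big(\sum_{b\in B}v_b^2\Big)^{1/2}.
\label{eq:theta}
\end{equation}
Then $\ln w(u(x))$ is $\theta$-Lipschitz in the coordinates of any one block.

\begin{theorem}
\label{thm:mix}
Let $\ln F$ be $s$-Lipschitz, and let $\pi$ have Poincar\'e constant $R$. For
$0<\delta<1$ put
\begin{equation}
\ell=2\ln\frac{24M(1+8s^2R)}{\delta^2},\qquad h=\frac1{8\ell s^2},
\end{equation}
and
\begin{equation}
\tau=\begin{cases}
e^2M\,(1+8\ell s^2R)\exp\big(2\theta^2+\theta\sqrt{2\ell}\,\big)
&\text{for block updates},\\[2pt]
e\,(1+8\ell s^2R)
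&\text{for autoregressive updates with }\rho=1/(1+h).
\end{cases}
\label{eq:tau}
\end{equation}
Then every invariant $f$ with values in $[0,1]$ satisfies
\begin{equation}
\Var_\pi(Q^kf)\le e^{-k/\tau}\Var_\pi f+\delta^2/2 .
\label{eq:decay}
\end{equation}
In particular, $\Var_\pi(Q^kf)\le\delta^2$ for $k\ge2\tau\ln(1/\delta)$.
\end{theorem}

In equilibrium, measurements of $f$ separated by $2\tau\ln(1/\delta)$ steps or
more thus have covariance at most $\delta$. The frequency of a bin of weight
$W$ among $N_{\rm samp}$ such measurements has variance at most
$W/N_{\rm samp}+\delta$. If the chain is started from $\gamma$, the
Cauchy-Schwarz inequality bounds the bias after this many steps by
$\delta(\sup F/\inf F)^{1/2}$.

\subsection{Proof of the autocorrelation bound}
\label{sec:proof}

We condition on a noisy copy of the disorder. The noise is strong enough that
a controlled fraction of the variance survives, yet weak enough that $w$ is
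nearly constant after conditioning. The result is a weak Poincar\'e
inequality, a tool developed for Markov chain comparisons in
Ref.~\cite{alpw} and combined with Gaussian conditioning in Ref.~\cite{dlss}.

Let $X$ have distribution $\pi$, and let $Y=X+\sqrt h\,G$ with an independent
standard Gaussian vector $G$. From now on $w(x)$ stands for $w(u(x))$. With
$\rho=1/(1+h)$, the distribution of $X$ given $Y=y$ is
\begin{equation}
\pi_y(dx)=\frac{w(x)}{\gamma_y(w)}\,\gamma_y(dx),
\end{equation}
where $\gamma_y$ is Gaussian with mean $\rho y$ and covariance $\rho hI$. The
following lemma is the heat-flow argument of Chen, Chewi, Salim, and Wibisono
\cite{ccsw}. We repeat it to verify that it needs Eq.~(\ref{eq:poincare}) for
invariant functions only.

\begin{lemma}
\label{lem:noise}
For every $h>0$ and every bounded invariant $f$,
$\Var_\pi f\le(1+R/h)\,\E\Var(f(X)\mid Y)$.
\end{lemma}

\begin{proof}
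Let $g$ be a test function as in Eq.~(\ref{eq:poincare}). Since $\Gamma$ acts
by orthogonal maps, $x\mapsto\E g(x+\sqrt hG)$ is again such a function.
Conditioning on $X$, and using (F2) for $G$ and Eq.~(\ref{eq:poincare}) for
$X$, we obtain
\begin{equation}
\Var g(Y)\le(h+R)\,\E|\nabla g(Y)|^2 .
\label{eq:conv}
\end{equation}

Now let $f_h(y)=\pi_y(f)$, and let $\varpi_h$ be the density of $Y$. The
function $f_h$ is smooth, bounded, and invariant. Its gradient is
$h^{-1}{\rm Cov}_{\pi_y}(f,X)$. This is bounded in $y$, because by (F4) the
density of $\pi_y$ with respect to $\gamma_y$ has a uniformly bounded second
moment.

Both $\varpi_h$ and $f_h\varpi_h$ solve the heat equation
$\partial_h=\frac12\nabla^2$, and they and their derivatives have Gaussian
decay. Integration by parts and Eq.~(\ref{eq:conv}) give
\begin{equation}
\frac{d}{dh}\Var f_h(Y)=\frac d{dh}\int\frac{(f_h\varpi_h)^2}{\varpi_h}
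=-\int|\nabla f_h|^2\varpi_h\le-\frac{\Var f_h(Y)}{R+h}.
\end{equation}
We integrate from $h_0$ to $h$, bound the variance at $h_0$ by $\Var_\pi f$,
and let $h_0\to0$. Then $\Var f_h(Y)\le R(R+h)^{-1}\Var_\pi f$. The lemma
follows from $\Var_\pi f=\Var f_h(Y)+\E\Var(f(X)\mid Y)$.
\end{proof}

The local comparison concerns an isotropic Gaussian measure $\nu$ and a
density $r=e^\psi/\nu(e^\psi)$. Write $r\nu$ for the reweighted measure. For a
block $B$ define
\begin{equation}
\Dir_{\nu,B}(f)=\tfrac12\,\E\big\{\min[r(x),r(x')]\,[f(x)-f(x')]^2\big\},
\end{equation}
where $x$ is drawn from $\nu$ and $x'$ is obtained by redrawing $x_B$ from
$\nu$. This is the Dirichlet form of the corresponding Metropolis step for
$r\nu$. We omit the index $B$ when all coordinates are redrawn.

The operator of such a step is positive semidefinite. Indeed, rejections
contribute a nonnegative diagonal term. For the accepted moves we write
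\begin{equation}
\min[r(x),r(x')]=\int_0^\infty1_{\{r(x)>c\}}1_{\{r(x')>c\}}\,dc
\label{eq:layer}
\end{equation}
and use that $x$ and $x'$ are independent and identically distributed given
$x_{B^c}$. Positivity, applied at fixed $x_{B^c}$, also implies
\begin{equation}
\Dir_{\nu,B}(f)\le\E_{r\nu}\Var_{r\nu}(f\mid x_{B^c}).
\label{eq:heatbath}
\end{equation}

\begin{lemma}
\label{lem:local}
Let $\psi$ be $\vartheta$-Lipschitz in the coordinates in which $\nu$ is
standard, and put $\alpha=2\vartheta^2+\vartheta\sqrt{2\ell}$. For every $f$
with values in $[0,1]$,
\begin{equation}
\Var_{r\nu}f\le e^\alpha\Dir_\nu(f)+e^{-\ell}.
\label{eq:local1}
\end{equation}
If $\alpha\le1$ and $M$ blocks cover all coordinates, then also
\begin{equation}
\Var_{r\nu}f\le e^2\sum_B\E_{r\nu}\Var_{r\nu}(f\mid x_{B^c})+(eM+1)e^{-\ell}.
\label{eq:local2}
\end{equation}
\end{lemma}

\begin{proof}
By Jensen's inequality and (F4),
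$0\le\ln\nu(e^\psi)-\nu(\psi)\le\vartheta^2/2$, and
$\nu(r^z)\le e^{z^2\vartheta^2/2}$ for $z\ge0$. Taking
$z=\alpha/\vartheta^2\ge1$ gives
\begin{equation}
\nu(r1_{\{r>e^\alpha\}})\le e^{-(z-1)\alpha}\nu(r^z)
\le e^{-\alpha(\alpha-2\vartheta^2)/2\vartheta^2}\le e^{-\ell}.
\label{eq:upper}
\end{equation}
The event $r<e^{-\alpha}$ implies $\psi-\nu(\psi)<-\vartheta\sqrt{2\ell}$, so
\begin{equation}
\nu(r<e^{-\alpha})\le e^{-\ell}.
\label{eq:lower}
\end{equation}

With independent $x,x'$ drawn from $\nu$, we have
$\Var_{r\nu}f=\frac12\E\{r(x)r(x')[f(x)-f(x')]^2\}$. Where both densities are
at most $e^\alpha$, their product is at most $e^\alpha$ times their minimum.
By Eq.~(\ref{eq:upper}) the remaining region contributes at most $e^{-\ell}$.
This proves Eq.~(\ref{eq:local1}).

If $\alpha\le1$, Eq.~(\ref{eq:upper}) gives
\begin{equation}
\Var_{r\nu}f\le\nu\big(r[f-\nu(f)]^2\big)\le e\Var_\nu f+e^{-\ell}.
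\end{equation}
By (F5), $\Var_\nu f\le\sum_B\frac12\E[f(x)-f(x')]^2$, where now only $x_B$ is
redrawn. By Eq.~(\ref{eq:lower}), $\min[r(x),r(x')]\ge1/e$ except on an event
of probability at most $2e^{-\ell}$. Each term of the sum is therefore at most
$e\,\Dir_{\nu,B}(f)+e^{-\ell}$. Equation~(\ref{eq:heatbath}) completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Let $\Dir(f)=\pi(f\,(1-Q)f)$. We apply Lemma~\ref{lem:local} with
$\nu=\gamma_y$ and $\psi=\ln w$. Here we may take
$\vartheta=s\sqrt h=(8\ell)^{-1/2}$, so that $\alpha=1/(4\ell)+1/2\le1$.

Consider first the autoregressive update. Draw $y$ from the centered Gaussian
with covariance $(1+h)I$, and then draw $x,x'$ independently from $\gamma_y$.
Then $x$ and $x'$ are standard Gaussian with correlation $\rho$, which is the
joint distribution of a state drawn from $\gamma$ and its proposal. The
distribution of $Y$ is that of $y$ reweighted by $\gamma_y(w)/\gamma(w)$. It
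follows that
\begin{equation}
\E\,\Dir_{\gamma_Y}(f)
=\frac{\E\{\min[w(x),w(x')][f(x)-f(x')]^2\}}{2\gamma(w)}=\Dir(f).
\end{equation}
Equation~(\ref{eq:local1}) thus gives
\begin{equation}
\E\Var(f\mid Y)\le e\,\Dir(f)+e^{-\ell}.
\label{eq:ar}
\end{equation}

For block updates we average Eq.~(\ref{eq:local2}) over $Y$. Dropping a
conditioning variable can only increase an averaged conditional variance, so
\begin{equation}
\E\Var(f\mid Y)\le e^2\sum_B\E\Var(f\mid X_{B^c})+(eM+1)e^{-\ell}.
\end{equation}
To each term we apply Eq.~(\ref{eq:local1}) at fixed $X_{B^c}$, now with the
standard Gaussian on $B$ and with $\vartheta=\theta$. The resulting Dirichlet
forms, averaged over $X_{B^c}$ and summed over $B$, equal $M\Dir(f)$. Since
$e^2M+eM+1\le12M$, we find
\begin{equation}
\E\Var(f\mid Y)\le e^2M\,e^{2\theta^2+\theta\sqrt{2\ell}}\,\Dir(f)
+12Me^{-\ell}.
\label{eq:block}
\end{equation}

We insert Eq.~(\ref{eq:ar}) or (\ref{eq:block}) into Lemma~\ref{lem:noise}.
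The additive error is at most
$12M(1+8\ell s^2R)e^{-\ell}\le12M(1+8s^2R)e^{-\ell/2}=\delta^2/2$. In both
cases, therefore,
\begin{equation}
\Var_\pi f\le\tau\,\Dir(f)+\delta^2/2 .
\label{eq:wpi}
\end{equation}

Both updates commute with $\Gamma$. Hence $Q^kf$ is invariant with values in
$[0,1]$, and Eq.~(\ref{eq:wpi}) applies to it. Both operators $Q$ are positive
semidefinite by Eq.~(\ref{eq:layer}); for the autoregressive update one
conditions on $y$ in place of $x_{B^c}$. Thus $Q^2\le Q$, and
\begin{equation}
\Var_\pi(Qf)\le\Var_\pi f-\Dir(f)
\le(1-\tau^{-1})\Var_\pi f+\tau^{-1}\delta^2/2 .
\end{equation}
Iteration gives Eq.~(\ref{eq:decay}). The last assertion follows from
$\Var_\pi f\le1/4$.
\end{proof}

\subsection{Importance sampling without a preliminary fit}
\label{sec:anneal}

The method of Ref.~\cite{kkh} relies on a fit that remains accurate far into
the tails. We now dispense with it. Let $I$ be $[t,\infty)$ or $(-\infty,t]$
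with $t>0$. We wish to compute $q=\gamma(u\in I)$. The inputs are $t$, an
accuracy $0<\epsilon\le1$, and numbers $D\ge1$ and $s\ge1$ such that
\begin{equation}
q\ge e^{-D},\qquad p(t)/q\le s .
\label{eq:input}
\end{equation}
By Lemma~\ref{lem:slope}, one can always take
$s=\max\{1,(2\sqrt{nD}+2D)/t\}$.

Let $U(x)$ be the distance from $u(x)$ to $I$. We use the explicit guiding
functions $F=e^{\lambda U}$ and increase $\lambda$ slowly, as in the annealing
schemes for volumes and partition functions \cite{dfk,bsvv}. Put
\begin{equation}
\eta=\frac1{3D},\qquad\lambda_k=(1+\eta)^k-1,\qquad
\Delta_k=\lambda_{k+1}-\lambda_k=\eta(1+\lambda_k).
\end{equation}
Let $K$ be the first index with $\lambda_K\ge2s$. Then $\lambda_K\le3s$ and
$K=O(D\ln(2+s))$. Let $\mu_k$ be the probability measure proportional to
$e^{-\lambda_kU}\gamma$, and set
\begin{equation}
N_{\rm samp}=\lceil200/\epsilon^2\rceil,\qquad
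\delta=\frac1{24(K+1)^3N_{\rm samp}^2}.
\end{equation}
The weights $e^{-\lambda_kU}$ are log-concave in $u$, so $R=1$ by
Lemma~\ref{lem:cone}(b). Take $\rho$ and $\tau$ from Theorem~\ref{thm:mix} for
the autoregressive update, with this $\delta$, $R=1$, and slope $3s$. Put
$T=\lceil2\tau\ln(1/\delta)\rceil$. The algorithm is as follows.
\begin{enumerate}
\item Draw $x$ from $\gamma$.
\item For $k=0,\dots,K$, continue from the current $x$ with $N_{\rm samp}T$
autoregressive steps for $\mu_k$. After every $T$ steps record $g_k(x)$, where
$g_k=e^{-\Delta_kU}$ for $k<K$ and $g_K=1_{\{U=0\}}$. Let $\hat r_k$ be the
average of these records.
\item Return $\hat q=\hat r_0\hat r_1\cdots\hat r_K$.
\end{enumerate}

\begin{theorem}
\label{thm:anneal}
Under Eq.~(\ref{eq:input}), $|\ln(\hat q/q)|\le\epsilon$ with probability at
least $4/5$. The number of ground states computed is at most
\begin{equation}
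C\,\frac{s^2D}{\epsilon^2}\,\ln^3\Big(2+\frac{sD}\epsilon\Big),
\label{eq:cost}
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

Taking the median of independent runs makes the failure probability
exponentially small in their number.

\begin{proof}
The number of steps is $(K+1)N_{\rm samp}T$. Here
$T=O(s^2\ell\ln(1/\delta))$, and both $\ell$ and $\ln(1/\delta)$ are
$O(\ln(2+sD/\epsilon))$. This gives Eq.~(\ref{eq:cost}). The exact averages
$r_k=\mu_k(g_k)$ satisfy $q=r_0\cdots r_K$. We bound the error in four steps.

\emph{Step 1: the factors are not small.}
The function $\Phi(\lambda)=-\ln\gamma(e^{-\lambda U})$ is concave and
nondecreasing on $\mathbb R$, with $\Phi(0)=0$ and $\Phi\le D$. Since $U$ is
$1$-Lipschitz and vanishes with probability at least $e^{-D}$, (F4) gives
$\Phi'(0)=\gamma(U)\le\sqrt{2D}$. Hence, for $\lambda\ge0$,
\begin{equation}
(1+\lambda)\Phi'(\lambda)\le\Phi'(0)+\Phi(\lambda)\le3D .
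\label{eq:phiprime}
\end{equation}
The increments $c_k=\Phi(\lambda_{k+1})-\Phi(\lambda_k)$ therefore lie in
$[0,1]$, and $r_k=e^{-c_k}\ge1/e$ for $k<K$.

For the last factor, Lemma~\ref{lem:cone}(a) and Eq.~(\ref{eq:input}) imply
$\gamma(U\le y)\le qe^{sy}$ for $y\ge0$. Thus
\begin{equation}
\gamma(e^{-\lambda_KU})
=\int_0^\infty\lambda_Ke^{-\lambda_Ky}\,\gamma(U\le y)\,dy
\le\frac q{1-s/\lambda_K}\le2q ,
\end{equation}
which means that $r_K\ge1/2$.

\emph{Step 2: the relative variances have a bounded sum.}
Let $\omega_k=r_k^{-2}\Var_{\mu_k}g_k$. Then $\omega_K\le1$. For $k<K$ we have
$1+\omega_k=e^{y_k}$ with
\begin{equation}
y_k=c_k-[\Phi(\lambda_{k+1}+\Delta_k)-\Phi(\lambda_{k+1})]\in[0,1].
\end{equation}
By concavity the bracket is at least
$c_{k+1}\Delta_k/\Delta_{k+1}\ge(1-\eta)c_{k+1}$. The sum telescopes to
$\sum_{k<K}y_k\le c_0+\eta D\le4/3$. Using $e^y-1\le(e-1)y$ on $[0,1]$, we
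obtain
\begin{equation}
\sum_{k=0}^K\omega_k\le4 .
\label{eq:omega}
\end{equation}

\emph{Step 3: the chain stays in equilibrium.}
For $k<K$ we have $d\mu_k/d\mu_{k+1}=r_ke^{\Delta_kU}$, so
\begin{equation}
\mu_{k+1}\big[(d\mu_k/d\mu_{k+1})^2\big]\le\mu_k(e^{\Delta_kU})
=e^{\Phi(\lambda_k)-\Phi(\lambda_k-\Delta_k)}.
\label{eq:warm}
\end{equation}
On the interval $[\lambda_k-\Delta_k,\lambda_k]$ we have
$1+\lambda\ge(1-\eta)(1+\lambda_k)$. By Eq.~(\ref{eq:phiprime}), its
nonnegative part contributes at most $1/(1-\eta)\le3/2$ to the exponent. Its
negative part lies in $[-\eta,0]$ and contributes at most
$\ln\gamma(e^{\eta U})\le\eta\sqrt{2D}+\eta^2/2<1$, by (F4). Hence
Eq.~(\ref{eq:warm}) is less than $e^{5/2}<16$.

Let $X_i$ be the state at the $i$th record, $1\le i\le(K+1)N_{\rm samp}$. Let
$k(i)$ be its stage, with $X_0$ the initial state and $k(0)=0$. We claim that
for every invariant $f$ with values in $[0,1]$,
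\begin{equation}
\E\,\big|\,\E[f(X_i)\mid X_0,\dots,X_{i-1}]-\mu_{k(i)}(f)\big|\le4i\delta .
\label{eq:track}
\end{equation}
The left side is $\E\chi(X_{i-1})$, where $\chi=|Q^Tf-\mu_{k(i)}(f)|$ is
invariant with values in $[0,1]$. Theorem~\ref{thm:mix} gives
$\mu_{k(i)}(\chi^2)\le\delta^2$. By Eq.~(\ref{eq:warm}) and the Cauchy-Schwarz
inequality, $\mu_{k(i-1)}(\chi)\le4\delta$. For $i=1$ this is the claim,
because $X_0$ has distribution $\mu_0=\gamma$. For $i>1$, the claim at $i-1$
applied to $\chi$ gives
$\E\chi(X_{i-1})\le\mu_{k(i-1)}(\chi)+4(i-1)\delta$. This completes the
induction.

\emph{Step 4: the error of the product.}
Put $\xi_i=g_{k(i)}(X_i)/r_{k(i)}-1$, which lies in $[-1,e-1]$ by Step~1, and
$\zeta=4(K+1)N_{\rm samp}\delta$. Equation~(\ref{eq:track}) gives
$\E\xi_i^2\le\omega_{k(i)}+4\zeta$. Conditioning on the past, it also gives
$|\E\xi_j\xi_i|\le2e\zeta\le6\zeta$ for $j<i$.

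Let $\bar\xi_k=\hat r_k/r_k-1$ be the average of the $\xi_i$ in stage $k$. By
Eq.~(\ref{eq:omega}) and the choice of $\delta$, both
$\E(\sum_k\bar\xi_k)^2$ and $\E\sum_k\bar\xi_k^2$ are at most
\begin{equation}
\frac4{N_{\rm samp}}+6(K+1)^2\zeta=\frac5{N_{\rm samp}}
\le\frac{\epsilon^2}{40}.
\end{equation}
By Markov's inequality, with probability at least $4/5$ we have both
$|\sum_k\bar\xi_k|\le\epsilon/2$ and $\sum_k\bar\xi_k^2\le\epsilon^2/4$. In
that case $|\bar\xi_k|\le1/2$ for all $k$. Since $|\ln(1+z)-z|\le z^2$ for
$|z|\le1/2$, we conclude that
$|\ln(\hat q/q)|\le\epsilon/2+\epsilon^2/4\le\epsilon$.
\end{proof}

\section{Application: Edwards-Anderson and Sherrington-Kirkpatrick models}
\label{sec:application}

Consider pair couplings of equal variance on a graph with $n$ bonds and
maximum degree $d$. We assume
\begin{equation}
1\le D\le\frac n{13d}.
\label{eq:range}
\end{equation}
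On a regular graph this means $D\le N/26$, which reaches into the
large-deviation regime. Outside this range Theorems~\ref{thm:mix} and
\ref{thm:anneal} still apply, with the slope taken from
Eq.~(\ref{eq:slope}).

\begin{corollary}
\label{cor:graph}
Assume Eq.~(\ref{eq:range}).
(a) Any probability $q\ge e^{-D}$ in either tail of $P(E)$ can be estimated as
in Theorem~\ref{thm:anneal} from
\begin{equation}
O\big(dD^2\epsilon^{-2}\ln^3(2+dD/\epsilon)\big)
\label{eq:main}
\end{equation}
ground states, with an absolute implied constant.
(b) Suppose that the probability beyond each end of the window of $F_L$ is at
least $e^{-D}$. Then Theorem~\ref{thm:mix} holds for $F=F_L$ with
$s=11\sqrt{dD}$ and $R=30D^2$.
\end{corollary}

\begin{proof}
We first bound the mean $\bar u=\gamma(u)$ from below. Choose the spins one
after another, each so as to minimize the energy of its bonds to earlier
sites. If site $i$ has $d_i$ earlier neighbors, its local field is Gaussian
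with variance $d_i$ in the units of $x$. Since $\sum_id_i=n$ and $d_i\le d$,
\begin{equation}
\bar u\ge\sqrt{\frac2{\pi n}}\sum_i\sqrt{d_i}\ge\sqrt{\frac{2n}{\pi d}} .
\end{equation}
By (F4), $\gamma(u\le\bar u/2)\le e^{-n/(4\pi d)}<e^{-D}$.

For $t\ge\bar u/2$ and $q\ge e^{-D}$, Lemma~\ref{lem:slope} and $D\le n$ give
\begin{equation}
p(t)/q\le4\sqrt{nD}/t\le4\sqrt{2\pi dD}\le11\sqrt{dD}.
\end{equation}
For $t<\bar u/2$, only the tail $u\ge t$ can have probability at least
$e^{-D}$. Its ratio $p/q$ is at most the value at $\bar u/2$, where the bound
just derived applies. Part (a) now follows from Theorem~\ref{thm:anneal}.

For (b), the last sentence of Lemma~\ref{lem:slope} gives $L\le D$ and
$|p'|/p\le11\sqrt{dD}$ at both ends of the window. By concavity the slope
bound holds throughout the window. Lemma~\ref{lem:hist}(b) supplies $R$.
\end{proof}

For the EA model in any fixed dimension, Eq.~(\ref{eq:main}) does not contain
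$N$. On planar graphs ground states can be found in polynomial time
\cite{barahona}. There the whole computation takes polynomial time, if real
arithmetic and Gaussian random numbers are counted at unit cost.

Table~\ref{tab:bounds} collects the bounds that follow from
Corollary~\ref{cor:graph}. For single-bond updates, Eq.~(\ref{eq:theta}) gives
$\theta^2=s^2/n\le10$. For site updates it gives $\theta^2\le s^2d/n$, which
is at most $10d$ in general and at most $242D$ for the SK model. At fixed
$\delta$ we have $\ell=O(\ln N)$, so the exponential factor in
Eq.~(\ref{eq:tau}) is $N^{o(1)}$ whenever $\theta$ is bounded.

\begin{table}[h]
\caption{Upper bounds on the number of ground-state computations in the range
(\ref{eq:range}), up to constant factors. The first three rows give $\tau$ for
the guiding function $F_L$ at fixed $\delta$. The last row is the total cost
of the algorithm of Sec.~\ref{sec:anneal}, without the logarithm in
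Eq.~(\ref{eq:main}).}
\label{tab:bounds}
\begin{tabular*}{\columnwidth}{@{\extracolsep{\fill}} l l l}
\hline\hline
Method & Bounded degree (EA) & SK model\\
\hline
Single-bond update & $N^{1+o(1)}D^3$ & $N^{3+o(1)}D^3$\\
Site update & $N^{1+o(1)}D^3$ & $N^{2+o(1)}$ at fixed $D$\\
Autoregressive update & $D^3\ln(2D)$ & $ND^3\ln N$\\
Annealing, no fit required & $D^2\epsilon^{-2}$ & $ND^2\epsilon^{-2}$\\
\hline\hline
\end{tabular*}
\end{table}

The simulations of Ref.~\cite{kkh} use site updates for the SK model with
$v_b^2=1/(N-1)$. In these units $\theta$ can be taken to be
$\sup|d\ln F/dE|$, and $s^2=N\theta^2/2$. Consider any guiding function whose
logarithmic slope in $E$ is bounded uniformly in $N$ and which lies within a
fixed factor of $F_L$. An example would be an accurate modified Gumbel fit,
held constant outside the window. Theorem~\ref{thm:mix} and
Lemma~\ref{lem:hist}(b) then give $\tau\le N^{2+o(1)}L^2$ for every $L$ that
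is at most a power of $N$.

\subsection*{The low-energy tail of the Sherrington-Kirkpatrick model}

The low-energy tail of the SK model is less steep than
Lemma~\ref{lem:slope} allows, and this lowers the cost further. Let
$G_N=u\sqrt{(N-1)/2}$ be minus the ground-state energy for couplings of
variance $1/N$. Let $e_*$ be the limit of $G_N/N$, and put
\begin{equation}
\Psi(y)=-\ln\gamma\big(G_N\ge N(e_*+y)\big).
\end{equation}
Aronow and Lopatto (Ref.~\cite{al}, Theorem~1.6) prove that there are
constants $A_0,y_*,c_0,C_0>0$ such that, for all large $N$,
\begin{equation}
c_0Ny^{6/5}\le\Psi(y)\le C_0Ny^{6/5}
\qquad\text{for }A_0N^{-2/3}\le y\le y_* .
\label{eq:al}
\end{equation}
This input is used only in the following corollary.

\begin{corollary}
\label{cor:sk}
There is a constant $c_1>0$ such that, for large $N$ and $1\le D\le c_1N$, any
low-energy tail probability $q\ge e^{-D}$ of the SK model can be estimated as
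in Theorem~\ref{thm:anneal} from
\begin{equation}
O\big((N^{11/15}+N^{2/3}D^{1/3})\,D\,\epsilon^{-2}\ln^3(N/\epsilon)\big)
\end{equation}
ground states.
\end{corollary}

\begin{proof}
Let $y_D=\max\{A_0N^{-2/3},(D/c_0N)^{5/6}\}$. For small $c_1$ and large $N$ we
have $2y_D\le y_*$. By Eq.~(\ref{eq:al}), $\Psi(y_D)\ge D$, so the threshold
$y$ of the tail in question satisfies $y\le y_D$. The function $\Psi$ is
nonnegative and, by Lemma~\ref{lem:cone}(a), convex. Therefore
\begin{equation}
\Psi'(y)\le\Psi'(y_D)\le\Psi(2y_D)/y_D\le2^{6/5}C_0Ny_D^{1/5}.
\end{equation}
Since $p/q=\Psi'(y)\sqrt{(N-1)/2}\,/N$, Eq.~(\ref{eq:input}) holds with
\begin{equation}
s^2=O(Ny_D^{2/5})=O(N^{11/15}+N^{2/3}D^{1/3}).
\end{equation}
Theorem~\ref{thm:anneal} gives the result.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We have shown that importance sampling in the disorder has no hidden barriers
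for gauge-invariant observables of Gaussian spin glasses. Once the slope of
the guiding function and the size of an update are controlled, the
autocorrelation time is bounded in terms of the energy histogram alone. This
supplies a proof for the efficiency that K\"orner, Katzgraber, and Hartmann
observed numerically. Their requirement of a good fit can moreover be dropped.
A fixed annealing schedule reaches a probability $e^{-D}$ in either tail with
about $dD^2$ ground states, which on lattices is independent of the system
size.

The results have several limits. They count exact ground-state computations,
each of which is NP-hard in general \cite{barahona}. They require centered
Gaussian couplings, so a uniform field or a ferromagnetic bias is not covered.
A sharp energy cutoff, as used in the simulations of Ref.~\cite{kkh}, must be
replaced by a guiding function of finite slope. We have not optimized the
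constants and do not claim that the exponents are sharp. No simulations were
performed.

Finally, we do not decide whether the standardized SK distribution tends to a
modified Gumbel law. Equation~(\ref{eq:al}) shows that a purely exponential
tail cannot persist into the large-deviation regime, but it leaves the limit
at the scale of typical fluctuations open. The algorithm of
Sec.~\ref{sec:anneal} offers a way to study this crossover with controlled
errors and without assuming a functional form.

\end{document}
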